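\documentclass[12pt]{article}
\usepackage[a4paper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathds{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Symmetrization beyond convexity and optimal shapes for bistable thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Alfaro, Du, Hamel and Roques recently showed that the mass concentration principle can fail for $\partial_tu=\partial_{xx}u+f(u)$, and that a fragmented set can give rise to propagation while the interval of the same length does not. We determine exactly when the principle holds. For initial data $\alpha\ind_E$ on the line, it holds if and only if the per capita growth rate $f(s)/s$ is nondecreasing, and it is reversed if and only if this rate is nonincreasing. For arbitrary data, in any dimension, it holds if and only if $f$ is convex. Sets therefore obey a symmetrization principle under a strictly weaker condition than functions do. We then prove that, for every $C^1$ bistable nonlinearity whose unstable zero $\theta$ is nondegenerate, and for every amplitude $\alpha>\theta$ close enough to $\theta$, the critical interval is the unique datum of least mass that escapes extinction. The proofs replace convexity by an alternative valid for all $f$: at each time, a solution either lies above a translate of the solution issued from an interval, or is everywhere less steep than it.
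\end{abstract}

\tableofcontents

\section{Introduction and main results}

We study how the spatial arrangement of the initial datum affects the solutions of
\begin{equation}\label{pde}
\begin{cases}
\partial_tu=\partial_{xx}u+f(u),& t>0,\ x\in\R,\\
u(0,x)=u_0(x),& x\in\R.
\end{cases}
\end{equation}
The datum $u_0\not\equiv0$ is always nonnegative, bounded and integrable, and $f:\R_+\to\R$ is locally Lipschitz continuous with $f(0)=0$. We write
\[
\gamma(s):=\frac{f(s)}s,\qquad s>0,
\]
for the per capita growth rate. For $\alpha,L>0$, let $v_\alpha^L$ be the solution issued from the \emph{block} $\alpha\ind_{(-L/2,L/2)}$. This block is the Schwarz rearrangement of every datum $\alpha\ind_E$ with $|E|=L$.

We call $f$ bistable if, for some $\theta\in(0,1)$,
\begin{equation}\label{bist}
\left\{\begin{array}{l}
f(0)=f(\theta)=f(1)=0,\qquad f'(0)<0,\qquad \int_0^1f>0,\\[3pt]
f<0\ \text{ in }(0,\theta)\cup(1,+\infty),\qquad f>0\ \text{ in }(\theta,1).
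\end{array}\right.
\end{equation}
There is then a unique even positive solution $p$ of $p''+f(p)=0$ vanishing at infinity, and $\theta^*:=p(0)\in(\theta,1)$.

\begin{theorem}[Zlato\v s \cite{Z}, Du and Matano \cite{DM}]\label{thm:known}
Assume \eqref{bist}. If $u_0$ has compact support, then, as $t\to+\infty$, $u(t,\cdot)$ converges uniformly to $0$ (extinction), or uniformly to a translate of $p$, or locally uniformly to $1$ (propagation). For each $\alpha>\theta$ there is $L^*(\alpha)\in(0,+\infty)$ such that $v_\alpha^L$ goes extinct if $L<L^*(\alpha)$, converges to $p$ if $L=L^*(\alpha)$, and propagates if $L>L^*(\alpha)$.
\end{theorem}

It is natural to expect that gathering a population into one block gives it the best chance to persist. The simulations of \cite{GRH} cast doubt on this for $\alpha=1$. Nadin \cite{N} expressed the variation of the threshold through an adjoint state and studied data of minimal cost, and \cite{AHR} showed that the outcome is not monotone in natural fragmentation indices. Recently, Alfaro, Du, Hamel and Roques \cite{ADHR} proved that, if $f$ is strongly absorbing at infinity and $\alpha$ is large, some datum $\alpha\ind_E$ propagates while $v_\alpha^{|E|}$ goes extinct. They also gave counter-examples to the mass concentration principle, which is the classical way of comparing a solution with its symmetrized version.

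To our knowledge, the positive results in this direction all rest on the convexity of $f$. Two questions therefore remain. For which $f$ does the mass concentration principle hold? And, for a general bistable $f$, is there any amplitude at which the interval is the best shape? We answer both.

\subsection{Characterization of the mass concentration principle}

Let $h^*$ be the Schwarz rearrangement of $h\ge0$. We write $h\preceq k$ when $\int_{|x|<r}h^*\le\int_{|x|<r}k^*$ for all $r>0$. The mass concentration principle asserts that $u(t,\cdot)\preceq v(t,\cdot)$, where $v$ is the solution issued from $u_0^*$. It holds for linear equations \cite{ALT} and for classes of convex nonlinearities \cite{B,DG}. It was used in \cite{MNT} to show that a block maximizes the total population when $f$ is convex.

Our first theorem concerns the data $\alpha\ind_E$. All comparisons are understood at every time at which both solutions exist.

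\begin{theorem}\label{thm:sets}
For $\alpha>0$ and a bounded set $E\subset\R$ of positive measure, let $u$ be the solution of \eqref{pde} with $u_0=\alpha\ind_E$, and let $v=v_\alpha^{|E|}$.
\begin{enumerate}
\item[(i)] The following are equivalent:
\begin{itemize}
\item $\gamma$ is nondecreasing in $(0,+\infty)$;
\item $u(t,\cdot)\preceq v(t,\cdot)$ for all $\alpha,E,t$;
\item $\int_\R u(t,\cdot)\le\int_\R v(t,\cdot)$ for all $\alpha,E,t$.
\end{itemize}
\item[(ii)] The following are equivalent:
\begin{itemize}
\item $\gamma$ is nonincreasing in $(0,+\infty)$;
\item $\int_{|x|>r}u^*(t,\cdot)\ge\int_{|x|>r}v(t,\cdot)$ for all $\alpha,E,t$ and all $r\ge0$;
\item $\int_\R u(t,\cdot)\ge\int_\R v(t,\cdot)$ for all $\alpha,E,t$.
\end{itemize}
\end{enumerate}
\end{theorem}

In ecological terms, the interval is always the best shape exactly under positive density dependence, and always the worst exactly under negative density dependence. The sufficiency parts follow from a stronger statement, in which $f$ matters only on the range of $v$.

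\begin{theorem}\label{thm:strong}
Let $v=v_\alpha^L$. Assume that $0\le u_0\le\alpha$ and that $u_0$ is not a translate of $v(0,\cdot)$. Suppose that $u$ and $v$ are bounded on $[0,T]\times\R$, and set $M:=\sup_{[0,T]\times\R}v$. Let $t\in(0,T]$, and let $\Psi\ge0$ be locally Lipschitz continuous with $\Psi(0)=0$.
\begin{enumerate}
\item[(i)] If $\gamma$ is nondecreasing in $(0,M]$ and $\int u_0\le\alpha L$, then $\max u(t,\cdot)<\max v(t,\cdot)$. Moreover,
\[
\int_\R\Psi(u(t,\cdot))\le\int_\R\Psi(v(t,\cdot))\quad\text{whenever $\Psi(s)/s$ is nondecreasing.}
\]
\item[(ii)] If $\gamma$ is nonincreasing in $(0,M]$ and $\int u_0\ge\alpha L$, then the opposite integral inequality holds whenever $\Psi$ is nondecreasing and $\Psi(s)/s$ is nonincreasing.
\end{enumerate}
In both cases, the inequality for $\Psi(s)=s$ is strict if $\gamma$ is strictly monotone in $(0,M]$.
\end{theorem}

Part (i) is stronger than $u\preceq v$, which only involves convex functions $\Psi$. For general data, convexity of $f$ turns out to be the exact condition.

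\begin{theorem}\label{thm:convex}
Let $N\ge1$ and $R\in(0,+\infty]$. Consider $\partial_tu=\Delta u+f(u)$ in the ball $B_R\subset\R^N$, with zero Dirichlet conditions if $R<+\infty$. For bounded $u_0\ge0$ with compact support in $B_R$, let $u$ and $v$ be the solutions issued from $u_0$ and $u_0^*$. The following are equivalent:
\begin{itemize}
\item $f$ is convex in $\R_+$;
\item $u(t,\cdot)\preceq v(t,\cdot)$ for all $u_0$ and $t$;
\item $\int u(t,\cdot)\le\int v(t,\cdot)$ for all $u_0$ and $t$.
\end{itemize}
\end{theorem}

The sufficiency of convexity is essentially classical. The theorem is included for its converse, which shows that Theorem~\ref{thm:sets} lies outside the classical theory. For instance, let $f(s)=2s^3/(1+s^2)-s$. Then $\gamma$ is increasing and $f$ is not convex. On the line, the principle holds for every datum $\alpha\ind_E$, but the proof of Theorem~\ref{thm:convex} shows that it fails for some datum with two positive values.

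\subsection{Optimality of the interval for bistable thresholds}

If $f$ is bistable, $\gamma$ is not monotone, and Theorem~\ref{thm:sets} shows that the principle fails. Nevertheless, its expected consequence for persistence is true at all low amplitudes.

\begin{theorem}\label{thm:low}
Let $f\in C^1(\R_+)$ satisfy \eqref{bist} and $f'(\theta)>0$. There is $\alpha_0\in(\theta,1)$ such that the following holds for every $\alpha\in(\theta,\alpha_0)$. If $u_0$ has compact support and
\begin{equation}\label{adm}
0\le u_0\le\alpha,\qquad \int_\R u_0\le\alpha L^*(\alpha),
\end{equation}
then either $u_0$ is a translate of $\alpha\ind_{(-L^*(\alpha)/2,L^*(\alpha)/2)}$, or $u$ goes extinct.
\end{theorem}

Thus, if a bounded set $E$ is not an interval (up to a null set) and $\alpha\ind_E$ escapes extinction, then the interval of the same length propagates. This is an exact statement for each $\alpha\in(\theta,\alpha_0)$, with no convexity or monotonicity assumption on $f$. The favourable effect of fragmentation found in \cite{ADHR} at large amplitudes never occurs near the Allee threshold $\theta$.

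The number $\alpha_0$ comes from a compactness argument. The next criterion needs no smallness assumption.

\begin{theorem}\label{thm:explicit}
Assume \eqref{bist}, let $\alpha>\theta$, and let $M_\alpha:=\sup v_\alpha^{L^*(\alpha)}$. If $\gamma$ is nondecreasing in $[\theta,M_\alpha]$, then the conclusion of Theorem~\ref{thm:low} holds for every $u_0$ satisfying \eqref{adm}.
\end{theorem}

For $f(s)=s(1-s)(s-\theta)$, the rate $\gamma$ increases up to $(1+\theta)/2$, whereas $f$ is convex only up to $(1+\theta)/3$. We check in Section~\ref{sec:explicit} that Theorem~\ref{thm:explicit} then covers any given $\alpha<1/2$ once $\theta$ is small.

The main tool is Proposition~\ref{prop:alt}. It says that, for any $f$ and at any time, $u$ either lies above a translate of $v_\alpha^L$ or is less steep than $v_\alpha^L$ at every level. Mass comparison rules out the first case, and the second case in turn preserves mass comparison.

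Comparing steepness by counting intersections goes back to Kolmogorov, Petrovsky and Piskunov \cite{KPP}. It underlies the theory of terraces \cite{DGM} and the method of tangential solutions \cite{G}. What is new here is the coupling of steepness with mass, which yields rearrangement inequalities for data that are neither monotone nor symmetric. The necessity proofs use finely mixed data, as in \cite{ADHR}; a related use of oscillations appears in \cite{MNT}.

Except for Theorem~\ref{thm:convex}, our results concern the whole line. We do not know whether the sufficiency parts of Theorem~\ref{thm:sets} hold in higher dimensions or under Dirichlet conditions. We also do not address the two-interval conjecture of \cite{GRH,N} at amplitude $\alpha=1$.

\medskip\noindent\textbf{Outline of the paper.} Section~\ref{sec:prelim} establishes the steepness alternative and the integral estimates that follow from it. Section~\ref{sec:proofs} contains the proofs of Theorems~\ref{thm:sets}--\ref{thm:convex}, then of Theorem~\ref{thm:explicit}, and finally of Theorem~\ref{thm:low}.

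\section{Preliminary estimates}\label{sec:prelim}

We write $u(t)$ for $u(t,\cdot)$, and integrals without a domain are taken over the whole space. For $t>0$, a solution $u$ is classical and positive, $u(t)$ vanishes at infinity, and $\frac d{dt}\int u=\int f(u)$. The map $t\mapsto u(t)$ is continuous in $L^1$ up to $t=0$. The function $v_\alpha^L(t)$ is even, with negative derivative in $(0,+\infty)$.

When dealing with bounded solutions, we may modify $f$ for large arguments so that it has a global Lipschitz constant $\Lambda$. Let $S(t)$ be the heat semigroup. Duhamel's formula and Gronwall's lemma give the standard approximation
\begin{equation}\label{euler}
u(t)=\lim_{n\to\infty}\big(S(t/n)\circ\mathcal R_{t/n}\big)^nu_0\quad\text{in }L^1,\qquad \mathcal R_\tau(s):=s+\tau f(s).
\end{equation}
The function $\mathcal R_\tau$ is increasing when $\tau\Lambda<1$.

The difference of two bounded solutions solves $\partial_tw=\partial_{xx}w+c(t,x)w$ with $c\in L^\infty$. For a bounded solution $w\not\equiv0$ of such an equation in a strip $(t',t'')\times\R$, we use the following results of Angenent \cite{A}.
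\begin{enumerate}
\item[(Z1)] For each $t$, the zeros of $w(t)$ are isolated.
\item[(Z2)] If $w(t)$ has a multiple zero $x_0$, then, for any neighbourhood of $x_0$, there are earlier times at which $w$ changes sign at least twice in that neighbourhood.
\item[(Z3)] In a compact rectangle on whose lateral sides $w\neq0$, multiple zeros occur at finitely many times only.
\end{enumerate}

In the rest of this section, $v=v_\alpha^L$ and $0\le u_0\le\alpha$. We first need a form of Sturm's theorem for measurable data.

\begin{lemma}\label{lem:sturm}
For all $t>0$ and $y\in\R$, the set $J_y:=\{x:u(t,x)<v(t,x-y)\}$ is an interval, possibly empty.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the set of $h\in L^1(\R)$ for which there is an interval $J$, possibly empty or unbounded, such that $h\le0$ a.e.\ in $J$ and $h\ge0$ a.e.\ outside $J$. This set is closed in $L^1$. A continuous $h$ belongs to $\mathcal S$ if and only if there are no points $x_1<x_2<x_3$ at which $h$ has the strict signs $-,+,-$.

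The heat semigroup preserves $\mathcal S$. This is the variation diminishing property of the Gaussian kernel $\Gamma$ \cite{K}, whose proof we recall. Suppose that $h\in\mathcal S$ and that $H=\Gamma*h$ has the signs $-,+,-$ at $x_1<x_2<x_3$. Then $|J|>0$. For $c_1,c_3\ge0$, set
\[
k(z):=\Gamma(x_2-z)-c_1\Gamma(x_1-z)-c_3\Gamma(x_3-z).
\]
The quotient $k(z)/\Gamma(x_2-z)$ has the form $1-c_1'e^{-\lambda_1z}-c_3'e^{\lambda_3z}$ with $\lambda_1,\lambda_3>0$. One can therefore choose $c_1,c_3\ge0$ so that $k\ge0$ in $J$ and $k\le0$ outside $J$. Then $0\ge\int kh=H(x_2)-c_1H(x_1)-c_3H(x_3)>0$, which is absurd.

Now $u_0-v(0,\cdot-y)\in\mathcal S$, and $\mathcal R_\tau$ preserves the sign of a difference. By \eqref{euler}, $w:=u(t)-v(t,\cdot-y)\in\mathcal S$.

It remains to exclude a zero of $w$ between two points where $w<0$. Add to $u_0$ the function $\varepsilon\ind_K$, where $K$ is a unit interval disjoint from $(y-L/2,y+L/2)$. The initial difference stays in $\mathcal S$, while $u(t)$ increases strictly, by an amount that tends to $0$ with $\varepsilon$. Such a zero would thus produce the forbidden signs $-,+,-$.
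\end{proof}

\begin{proposition}\label{prop:alt}
Let $t>0$.
\begin{enumerate}
\item[(A1)] If $\max u(t)\ge v(t,0)$, then $u(t)\ge v(t,\cdot-y)$ in $\R$ for some $y\in\R$.
\item[(A2)] If $\max u(t)<v(t,0)$, then the function $Z:\R\to(0,+\infty)$ defined by $u(t,x)=v(t,Z(x))$ is $1$-Lipschitz. In particular, $|\partial_xu(t,x)|\le|\partial_xv(t,Z(x))|$.
\end{enumerate}
\end{proposition}

\begin{proof}
(A1) Let $x_1$ be a maximum point of $u(t)$. Then $x_1\notin J_y$ for all $y$. Suppose that no $J_y$ is empty. By Lemma~\ref{lem:sturm}, each $J_y$ lies entirely on one side of $x_1$. The values of $y$ corresponding to the two sides form two disjoint open sets covering $\R$. Both are nonempty, because $y\in J_y$ for large $|y|$. This contradicts the connectedness of $\R$.

(A2) In this case $y\in J_y$ for every $y$. Fix $x$ and take $y=x-Z(x)<x$. Since $x\notin J_y$, Lemma~\ref{lem:sturm} gives $J_y\subset(-\infty,x)$. Hence, for $x'>x$,
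\[
u(t,x')\ge v(t,x'-y)=v(t,Z(x)+x'-x),
\]
that is, $Z(x')\le Z(x)+|x'-x|$. Taking $y=x+Z(x)$ gives the same inequality for $x'<x$.
\end{proof}

The next lemma turns (A2) into integral inequalities.

\begin{lemma}\label{lem:int}
Let $V=v(t)$ with $t>0$. Let $U=V\circ Z$ be integrable, where $Z\ge0$ is $1$-Lipschitz and $Z(\pm\infty)=+\infty$, and set $b:=\max U$. Let $g$ be Lipschitz continuous and satisfy
\begin{equation}\label{sign}
g(0)=0,\qquad g\le0\ \text{ in }[0,b],\qquad g\ge0\ \text{ in }[b,V(0)].
\end{equation}
Then
\[
\int g(U)\le\int g(V)-\int g(V)^+.
\]
The inequality is strict if $g\not\equiv0$ in $[0,b]$ and $U$ does not coincide on any interval with a translate of $V$.
\end{lemma}

\begin{proof}
Let $z_0=Z(x_0)=\min Z$. The function $h:=-g\circ V$ is nonnegative in $[z_0,+\infty)$. For $x\ge x_0$, set $\zeta(x):=\max_{[x_0,x]}Z$. This function maps $[x_0,+\infty)$ onto $[z_0,+\infty)$. It satisfies $0\le\zeta'\le1$, and $\zeta'=0$ a.e.\ where $\zeta\neq Z$. Therefore
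\[
\int_{z_0}^{+\infty}h=\int_{x_0}^{+\infty}h(Z)\,\zeta'\,dx\le\int_{x_0}^{+\infty}h(Z)\,dx.
\]
The same bound holds on $(-\infty,x_0]$. Adding the two gives
\[
\int g(U)\le\int_{|x|>z_0}g(V)=\int g(V)-\int g(V)^+.
\]
If $g\not\equiv0$ in $[0,b]$, then $h(Z)>0$ on some interval to the right of $x_0$. Equality forces $\zeta'=1$ and $Z=\zeta$ there, so that $U$ is a translate of $V$ on this interval.
\end{proof}

From now on, we set
\[
\delta(t):=\int\big(v(t)-u(t)\big),\qquad b(t):=\max u(t).
\]

\begin{lemma}\label{lem:mass}
Let $u$ and $v$ be bounded on $[0,T]\times\R$, and let $M:=\sup_{[0,T]\times\R}v$. Let $\theta_0\ge0$ be such that $f(\theta_0)=0$, $f\le0$ in $[0,\theta_0]$, and $\gamma$ is nondecreasing in $(\theta_0,M]$. Assume that $\delta(0)\ge0$, that $b(T)>\theta_0$, and that $u_0$ is not a translate of $v(0)$. Then, for $t\in(0,T]$,
\begin{equation}\label{gap}
\delta\ge0,\qquad \theta_0<b<v(t,0),\qquad \delta'\ge\gamma(b)\,\delta+\int\big(f(v)-\gamma(b)v\big)^+.
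\end{equation}
Moreover, $\delta(t)>0$ unless $\gamma$ is constant in $(0,b(t)]$.
\end{lemma}

\begin{proof}
Since $f(\theta_0)=0$ and $b(T)>\theta_0$, the comparison principle gives $b>\theta_0$ in $(0,T]$. Consider a time at which $b<v(t,0)$. The function
\begin{equation}\label{defg}
g(s):=f(s)-\gamma(b)s=s\big(\gamma(s)-\gamma(b)\big)
\end{equation}
satisfies \eqref{sign}, and
\begin{equation}\label{ident}
\delta'=\gamma(b)\,\delta+\int\big(g(v)-g(u)\big).
\end{equation}
By (A2) and Lemma~\ref{lem:int}, the last inequality in \eqref{gap} holds at that time.

Suppose first that $\delta(0)>0$. As long as $\delta>0$, the conclusion of (A1) is impossible, so $b<v(t,0)$ and $\delta'\ge-\Lambda\delta$. Hence $\delta>0$ in $[0,T]$. If $\delta(0)=0$, we apply this to the data $(1-\varepsilon)u_0$, whose solutions still exceed $\theta_0$ somewhere at time $T$ for small $\varepsilon$. Letting $\varepsilon\to0$ gives $\delta\ge0$.

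If $b(t)\ge v(t,0)$ for some $t\in(0,T]$, then (A1) and $\delta(t)\ge0$ force $u(t)$ to be a translate of $v(t)$. This contradicts (Z1), and \eqref{gap} follows.

Finally, suppose that $\delta(t)=0$ and that $\gamma$ is not constant in $(0,b(t)]$. By (Z1), the inequality of Lemma~\ref{lem:int} is strict, so $\delta'(t)>0$. This is impossible because $\delta\ge0$ in $[0,t]$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{The mass concentration principle: proofs of Theorems \ref{thm:sets}--\ref{thm:convex}}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
\emph{Case (i).} Lemma~\ref{lem:mass} with $\theta_0=0$ gives $\delta\ge0$, $b(t)<v(t,0)$, and the claim on strictness. Let $k:=\Psi(b)/b\ge0$. The function $g(s)=\Psi(s)-ks$ satisfies \eqref{sign}, so Lemma~\ref{lem:int} yields
\[
\int\Psi(u)-\int\Psi(v)\le-k\delta\le0.
\]

\emph{Case (ii).} At any time at which $b<v(t,0)$, Lemma~\ref{lem:int} applies to $g(s)=\gamma(b)s-f(s)$ and gives $\delta'\le\gamma(b)\delta$. By (A1), this is the case whenever $\delta>0$. Since $\delta(0)\le0$, Gronwall's lemma shows that $\delta\le0$ in $[0,T]$.

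If $b(t)\ge v(t,0)$, the desired inequality follows from (A1) and the monotonicity of $\Psi$. Otherwise, we apply Lemma~\ref{lem:int} to $g(s)=ks-\Psi(s)$ with $k=\Psi(b)/b$, and obtain $\int\Psi(v)-\int\Psi(u)\le k\delta\le0$.

Lastly, let $\gamma$ be decreasing, and suppose that $\delta(t)=0$ for some $t>0$. By (A1) and (Z1), $b(t)<v(t,0)$. The strict form of Lemma~\ref{lem:int} gives $\delta'(t)<0$, which contradicts $\delta\le0$ in $[0,t]$.
\end{proof}

The necessity statements come from the following lemma, set in the framework of Theorem~\ref{thm:convex}.

\begin{lemma}\label{lem:mix}
Fix a ball $B\Subset B_R$ and numbers $\beta>\beta'\ge0$. Assume that $\int u(t)\le\int v(t)$ for all data $u_0=\beta\ind_E+\beta'\ind_{B\setminus E}$ with $E\subset B$. Then
\[
f\big(\lambda\beta+(1-\lambda)\beta'\big)\le\lambda f(\beta)+(1-\lambda)f(\beta')\qquad\text{for all }\lambda\in(0,1).
\]
The same implication holds with both inequalities reversed.
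\end{lemma}

\begin{proof}
Choose $E_n\subset B$ such that $|E_n|=\lambda|B|$ and $\ind_{E_n}\rightharpoonup\lambda\ind_B$ weakly in $L^2$. The corresponding data $u_{0,n}$ share the same rearrangement $v_0$. They converge weakly to $\bar u_0:=(\lambda\beta+(1-\lambda)\beta')\ind_B$. The solutions $u_n$, $v$ and $\bar u$ are uniformly bounded on a common time interval.

Let $S(t)$ now denote the heat semigroup of $B_R$. By dominated convergence, $S(t)(u_{0,n}-\bar u_0)\to0$ in $L^1$ for each $t>0$. Duhamel's formula and Gronwall's lemma give $u_n(t)\to\bar u(t)$ in $L^1$. Hence $\int\bar u(t)\le\int v(t)$ for small $t$.

As $t\to0$, $S(t)1=1+o(t)$ uniformly on compact subsets of $B_R$. Duhamel's formula therefore gives
\[
\int\bar u(t)=\int\bar u_0+t\int f(\bar u_0)+o(t),
\]
and likewise for $v$. Since $\int\bar u_0=\int v_0$, we get $\int f(\bar u_0)\le\int f(v_0)$, which is the claim. The reversed case is identical.
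\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
There is nothing to compare when $E$ is an interval. For nonnegative $h\in L^1(\R)\cap L^\infty(\R)$ and $r\ge0$, one has
\[
\int_{|x|<r}h^*=\inf_{c\ge0}\Big(\int(h-c)^++2rc\Big),\qquad
\int_{|x|>r}h^*=\sup_{c\ge0}\Big(\int\min(h,c)-2rc\Big).
\]
We apply Theorem~\ref{thm:strong} with $\Psi(s)=(s-c)^+$ in case (i), and with $\Psi(s)=\min(s,c)$ in case (ii). This shows that the first property implies the second. The second implies the third, by taking $r\to+\infty$ or $r=0$.

Finally, Lemma~\ref{lem:mix} with $\beta'=0$ shows that the third property implies $f(\lambda\beta)\le\lambda f(\beta)$ in case (i), and $f(\lambda\beta)\ge\lambda f(\beta)$ in case (ii). This holds for all $\beta>0$ and $\lambda\in(0,1)$, and is the required monotonicity of $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
The second property implies the third, and the third implies the first by Lemma~\ref{lem:mix}.

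Let $f$ be convex. Replacing it by an affine function for large arguments, we may assume that it is also globally Lipschitz. Let $h\preceq k$ with $k=k^*$. For small $\tau$, the function $\mathcal R_\tau$ is convex, increasing and vanishes at $0$, so $\mathcal R_\tau(h)\preceq\mathcal R_\tau(k)$.

The linear principle gives $S(\tau)h\preceq S(\tau)h^*$. This is the Riesz rearrangement inequality if $R=+\infty$, and is proved in \cite{ALT} if $R<+\infty$. Moreover, $S(\tau)h^*\preceq S(\tau)k$, because $S(\tau)$ is self-adjoint and $S(\tau)\ind_{B_r}$ is radially nonincreasing. Both operations keep $k$ radially nonincreasing. Formula \eqref{euler}, which also holds in $B_R$, yields $u(t)\preceq v(t)$.
\end{proof}

\subsection{A criterion for optimality: proof of Theorem \ref{thm:explicit}}\label{sec:explicit}

In this subsection and the next, $f$ is bistable, $L=L^*(\alpha)$ and $v=v_\alpha^L$. We use two elementary facts.

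First, a solution that does not go extinct satisfies $\max u(t)>\theta$ for all $t>0$. Otherwise the strong maximum principle gives $\max u(t+1)<\theta$, and comparison with the ordinary differential equation gives extinction.

Second, $v(t)\to p$ in $L^1$. Indeed, the convergence is uniform, so $v\le\theta/2$ outside a fixed bounded interval. Since $f(s)\le-\kappa^2s$ in $[0,\theta/2]$ for some $\kappa>0$, the maximum principle gives $v(t,x)\le Ce^{-\kappa|x|}$ for all $t$.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Suppose that $u_0$ satisfies \eqref{adm}, is not a translate of $v(0)$, and does not lead to extinction. Lemma~\ref{lem:mass} applies with $\theta_0=\theta$ and any $T$. Thus $\gamma(b)\ge0$, and $\delta$ is positive and nondecreasing for $t>0$.

There are constants $c,C>0$ such that $\int f(v)^+\ge2c$ and $\int v\le C$ for all large $t$. For such $t$, \eqref{gap} gives
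\[
\delta'\ge\gamma(b)\,\delta(1)+\big(2c-C\gamma(b)\big)^+\ge\min\big(c,\ c\,\delta(1)/C\big).
\]
Hence $\delta(t)\to+\infty$, which contradicts $\delta\le\int v\le C$.
\end{proof}

Let us check the claim made for $f(s)=s(1-s)(s-\theta)$ and a fixed $\alpha<1/2$. Since $\gamma\le1/4$, we have $v\le1/2$ up to the time $\tau=4\ln(1/(2\alpha))$. Suppose that $v(t,0)>1/2$ for some $t\ge\tau$. Gradient estimates then give $v(t)\ge\frac14\ind_{(-\varepsilon,\varepsilon)}$, with $\varepsilon$ independent of $\theta$. For $\theta=0$, this last datum propagates by the hair-trigger effect \cite{AW}. At some time its solution exceeds a block that is supercritical for all $\theta\le1/4$. By continuity, the datum also propagates for all small $\theta$, which is incompatible with $v\to p$. Hence $M_\alpha\le1/2$ for small $\theta$.

\subsection{Amplitudes close to $\theta$: proof of Theorem \ref{thm:low}}

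The critical solution spends a long time below a level slightly above $\theta$. During that time, Lemma~\ref{lem:mass} applies and the gap $\delta$ increases. Afterwards, we follow a second quantity $H$, a gap between truncated masses, which is nonincreasing and must stay nonnegative. We show that $H$ is too small at an early time to cover the amount it loses later.

Fix $\eta\in(0,\theta)$ such that $\theta+\eta<\theta^*$ and $\gamma'>0$ in $[\theta-\eta,\theta+\eta]$. Since $\gamma$ is bounded above by a negative constant in $(0,\theta-\eta]$, there is $c_0>0$ such that
\begin{equation}\label{coerc}
\big(\gamma(s)-\gamma(b)\big)(s-b)\ge c_0(s-b)^2\qquad\text{for }s\in(0,\theta+\eta],\ b\in[\theta,\theta+\eta].
\end{equation}
For $\alpha\in(\theta,\theta+\eta)$, let $t_\alpha$ be the first time at which $v(t,0)=\theta+\eta$. It is finite because $v\to p$. Comparison with $y'=f(y)$, $y(0)=\alpha$, shows that $t_\alpha\to+\infty$ as $\alpha\to\theta$.

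Whenever $v_\alpha^\ell(t,0)>\theta$, let $X^\ell(t)>0$ be the point where $v_\alpha^\ell(t)$ equals $\theta$, and set
\[
\Phi^\ell(t):=-\partial_xv_\alpha^\ell\big(t,X^\ell(t)\big)>0.
\]
For $\ell<L$, (A2) applied to $u=v_\alpha^\ell$ gives $\Phi^\ell\le\Phi^L$. The next lemma quantifies this inequality uniformly in $\alpha$.

\begin{lemma}\label{lem:flux}
There are $c_1>0$ and $\alpha_1>\theta$ such that
\[
\Phi^L(t)-\Phi^\ell(t)\ge c_1\int\big(v_\alpha^L(t)-v_\alpha^\ell(t)\big)
\]
whenever $\alpha\in(\theta,\alpha_1)$, $t\in[t_\alpha-1,t_\alpha]$, $0<\ell<L=L^*(\alpha)$ and $v_\alpha^\ell(t,0)>\theta$.
\end{lemma}

\begin{proof}
Otherwise, there are $\alpha_n\to\theta$, $t_n$ and $\ell_n$ for which the inequality fails with $c_1=1/n$. Let $V_n$ and $Y_n$ be the solutions with lengths $L^*(\alpha_n)$ and $\ell_n$, shifted in time so that $t_n$ becomes $0$. Set $w_n:=V_n-Y_n>0$. For $t\le0$, let $x_n(t)$ and $y_n(t)$ be the positive points where $V_n(t)$ and $Y_n(t)$ equal $\theta$, and let $h_n(t):=x_n(t)-y_n(t)>0$. We pass to subsequences freely, and constants do not depend on $n$.

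By (A2), $Y_n(t,x)=V_n(t,Z(x))$ with $Z$ $1$-Lipschitz. Hence, for $h\ge0$ and $0\le x\le x'$,
\begin{equation}\label{onecross}
Y_n(t,x)\ge V_n(t,x+h)\quad\Longrightarrow\quad Y_n(t,x')\ge V_n(t,x'+h).
\end{equation}

\emph{Step 1: the limit of $V_n$.} By parabolic estimates, $V_n$ and $\partial_xV_n$ converge locally uniformly to an entire solution $V$ and to $\partial_xV$. This solution is even and nonincreasing in $|x|$. It satisfies $V(t,0)\ge\theta$ for all $t$, and $V(\tau,0)=\theta+\eta$ for some $\tau\in[0,1]$.

Suppose that $V(t)\ge\theta$ in $\R$ for some $t\le0$. Then $V(\tau)\ge\theta$ and $V(\tau)\not\equiv\theta$. Since $f'(\theta)>0$, the hair-trigger effect \cite{AW} gives $V\to1$ locally uniformly. For large $n$, $V_n$ then exceeds a fixed propagating block at some time, which contradicts $V_n\to p$.

So, for each $t\le0$, $V(t)$ takes values below $\theta$ and is not constant. The strong maximum principle gives $\partial_xV(t,x)<0$ for $x>0$. It also gives $V(t,0)>\theta$, since otherwise $V<\theta$ at later times. Consequently, for $t\in\{-1,0\}$, $x_n(t)$ converges to a positive limit, $\partial_xV_n(t,x_n(t))$ converges to a negative limit, and
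\begin{equation}\label{nondeg}
V_n(t,x)-\theta\ge c\,\big(x_n(t)-x\big)\qquad\text{for }0\le x\le x_n(t).
\end{equation}

\emph{Step 2: bounds on $w_n$.} Let $t\in\{-1,0\}$. Taking $x=y_n(t)$ in \eqref{nondeg} gives $h_n(t)\le C\,w_n(t,y_n(t))$. By \eqref{onecross} with $x=y_n(t)$ and $h=h_n(t)$, we have $\int_{y_n}^{+\infty}Y_n\ge\int_{x_n}^{+\infty}V_n$. It follows that
\[
\int_{x_n}^{+\infty}w_n\le\int_{y_n}^{x_n}Y_n\le\theta h_n(t).
\]
Therefore
\begin{equation}\label{core}
h_n(t)+\int w_n(t)\le C\max_{|x|\le x_n(t)}w_n(t,x).
\end{equation}
Set $\kappa_n:=w_n(0,0)\le1$. The parabolic Harnack inequality and \eqref{core} give $\int w_n(-1)\le C\kappa_n$. By the heat kernel bounds, and then by \eqref{core} at $t=0$,
\begin{equation}\label{wn}
\|w_n(t)\|_{L^1}+\|w_n(t)\|_{L^\infty}\le C\kappa_n\ \text{ for }t\in[-\tfrac12,1],\qquad h_n:=h_n(0)\le C\kappa_n.
\end{equation}

\emph{Step 3: a multiple zero.} Define
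\[
W_n(t,x):=\frac{V_n(t,x+h_n)-Y_n(t,x)}{\kappa_n}.
\]
By \eqref{wn} and the gradient bound on $V_n$, the functions $W_n$ and $w_n/\kappa_n$ are uniformly bounded in $[-\frac12,1]\times\R$. They solve linear equations with uniformly bounded coefficients. Together with their $x$-derivatives, they thus converge locally uniformly in $(-\frac12,1)\times\R$ to bounded solutions $W$ and $w$ of such equations.

Since $w\ge0$ and $w(0,0)=1$, we have $w(0,\cdot)>0$. As $V_n$ is even, $W_n(0,-h_n/2)=w_n(0,-h_n/2)/\kappa_n$. Hence $W\not\equiv0$.

On the other hand, $W_n(0,y_n(0))=0$. By the contradiction hypothesis and \eqref{wn},
\[
0\le-\partial_xW_n(0,y_n(0))\le\frac1{n\kappa_n}\int w_n(0)\le\frac Cn.
\]
So $\bar y:=\lim y_n(0)$ is a multiple zero of $W(0,\cdot)$. The same estimate shows that $\partial_xY_n(0,y_n(0))$ has the same negative limit as $\partial_xV_n(0,x_n(0))$. The functions $\partial_xY_n(0,\cdot)$ are equicontinuous and vanish at $0$, whence $\bar y>0$.

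By (Z2), there are $t<0$ and $0<x<x'$ such that $W(t,x)<0<W(t,x')$. The same inequalities hold for $W_n$ when $n$ is large. This contradicts \eqref{onecross}.
\end{proof}

We now introduce the second monotone quantity. Let $u$ be a solution with $0\le u_0\le\alpha$ that does not go extinct. For $t>0$, let $\xi_-(t)<\xi_+(t)$ be the smallest and largest points where $u(t)=\theta$. Set
\[
D(t):=\int\big(\min(u,\theta)-\min(v,\theta)\big),\qquad m(t):=\int_{\xi_-}^{\xi_+}(\theta-u)^+,\qquad H:=D+m.
\]
Thus $H$ compares the masses truncated at level $\theta$, after the dips of $u$ have been filled up to that level. We also set $\hat f:=f\ind_{[0,\theta]}$, which is Lipschitz continuous and nonpositive.

\begin{lemma}\label{lem:hull}
Assume that $b(t)<v(t,0)$ for all $t\in[t',t'']\subset(0,+\infty)$. Then, at these times,
\begin{equation}\label{outside}
\int_{\R\setminus[\xi_-,\xi_+]}f(u)\le\int\hat f(v).
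\end{equation}
Moreover,
\begin{equation}\label{decay}
H(t')-H(t'')\ge\int_{t'}^{t''}\Big(2\Phi^L-|\partial_xu(t,\xi_-)|-|\partial_xu(t,\xi_+)|\Big)dt,
\end{equation}
and the integrand in \eqref{decay} is nonnegative.
\end{lemma}

\begin{proof}
The last assertion follows from (A2). Let $\tilde Z:=\min(Z,X^L(t))$ in $[\xi_-,\xi_+]$, and $\tilde Z:=Z$ elsewhere. This function is $1$-Lipschitz, because $Z(\xi_\pm)=X^L(t)$. Lemma~\ref{lem:int} with $U=v(t,\tilde Z)$ and $g=\hat f$ gives \eqref{outside}.

Next, we write
\[
H=\theta(\xi_+-\xi_-)+\int_{\R\setminus[\xi_-,\xi_+]}u-2\theta X^L-\int_{|x|>X^L}v.
\]
By (Z3), the zeros of $u(t)-\theta$ are simple except at finitely many times. Away from those times, $\xi_\pm$ are $C^1$ and
\[
H'=|\partial_xu(t,\xi_-)|+|\partial_xu(t,\xi_+)|-2\Phi^L+\int_{\R\setminus[\xi_-,\xi_+]}f(u)-\int\hat f(v).
\]
In view of \eqref{outside}, it remains to show that $H$ cannot jump upwards. Since $D$ is continuous, it suffices to prove
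\[
\limsup_{s\downarrow t}\xi_+(s)\le\xi_+(t)\le\liminf_{s\uparrow t}\xi_+(s),
\]
the argument for $\xi_-$ being symmetric.

The first inequality follows from continuity and from the locally uniform decay of $u$ at infinity. If the second fails, there are $x'<\xi_+(t)$ and $s_n\uparrow t$ such that $\xi_+(s_n)<x'$. Then $u(t)\le\theta$ in $[x',+\infty)$. By (Z1), after increasing $x'$ slightly, we may assume that $u(t,x')<\theta$. For large $n$, the strong maximum principle in $[s_n,t]\times[x',+\infty)$ gives $u(t,\xi_+(t))<\theta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Let $\alpha<\min(\alpha_1,\theta+\eta)$ be so close to $\theta$ that $t_\alpha>3$. Suppose that a compactly supported $u_0$ satisfies \eqref{adm}, is not a translate of $v(0)$, and does not lead to extinction. We show that $t_\alpha$ is then bounded by a constant depending only on $f$. All constants below depend only on $f$.

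Lemma~\ref{lem:mass} applies with $\theta_0=\theta$ and $T=t_\alpha$. Hence, in $(0,t_\alpha]$, $\delta$ is positive and nondecreasing, and
\[
\theta<b(t)<v(t,0)\le\theta+\eta.
\]

\emph{Step 1: $H(t_\alpha)\ge0$.} Let $t^*\in(t_\alpha,+\infty]$ be the first time at which $b(t)\ge v(t,0)$. By Lemma~\ref{lem:hull}, $H$ is nonincreasing in $(0,t^*)$. Since $H\ge D$, it suffices to check that $\liminf_{t\uparrow t^*}D(t)\ge0$.

If $t^*<+\infty$, this follows from (A1) at time $t^*$ and the continuity of $D$. If $t^*=+\infty$, Theorem~\ref{thm:known} and Fatou's lemma give
\[
\liminf_{t\to+\infty}\int\min(u,\theta)\ge\int\min(p,\theta)=\lim_{t\to+\infty}\int\min(v,\theta).
\]

\emph{Step 2: a lower bound on $H(t_\alpha-1)$.} Let $t\in[t_\alpha-1,t_\alpha]$. The map $\ell\mapsto v_\alpha^\ell(t,0)$ is continuous and increasing, and tends to $0$ as $\ell\to0$. So there is $\ell\in(0,L)$ such that $v_\alpha^\ell(t,0)=b(t)>\theta$. By (A1), $u(t)$ lies above a translate of $v_\alpha^\ell(t)$, whence
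\[
\delta(t)\le\int\big(v_\alpha^L(t)-v_\alpha^\ell(t)\big).
\]
For every $\ell'>\ell$, (A2) gives $|\partial_xu(t,\xi_\pm)|\le\Phi^{\ell'}(t)$. Letting $\ell'\downarrow\ell$ and using Lemma~\ref{lem:flux}, we obtain
\[
2\Phi^L(t)-|\partial_xu(t,\xi_-)|-|\partial_xu(t,\xi_+)|\ge2c_1\delta(t).
\]
The left-hand side is bounded, by the gradient estimate for $v$. With Step 1, \eqref{decay} and the monotonicity of $\delta$, this yields
\begin{equation}\label{lower}
H(t_\alpha-1)\ge2c_1\,\delta(t_\alpha-1),\qquad \delta(t_\alpha-1)\le C_1.
\end{equation}

\emph{Step 3: an upper bound on $H$.} We claim that there are $c_2,C_2>0$ such that, for $t\in[1,t_\alpha]$,
\begin{equation}\label{upper}
\delta'(t)<c_2\quad\Longrightarrow\quad H(t)\le C_2\,\delta'(t).
\end{equation}
Let $g$ be as in \eqref{defg}. Since $\gamma(b)\delta\ge0$, \eqref{ident} gives $\delta'\ge\int(g(v)-g(u))$.

To estimate $D$, set $\psi(s):=\min(s,\theta)-\theta s/b$. One checks that $|\psi(s)|\le s|s-b|/\theta$. By \eqref{coerc}, the function $\psi+g/(c_0\theta)$ satisfies \eqref{sign}. Lemma~\ref{lem:int} then gives
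\begin{equation}\label{Dbound}
D\le D+\frac\theta b\,\delta=\int\big(\psi(u)-\psi(v)\big)\le\frac1{c_0\theta}\int\big(g(v)-g(u)\big)\le\frac{\delta'}{c_0\theta}.
\end{equation}

To estimate $m$, note that $g-\hat f$ also satisfies \eqref{sign}. Using successively Lemma~\ref{lem:int}, \eqref{outside}, and \eqref{coerc} with $b=\theta$, we get
\begin{equation}\label{mbound}
\delta'\ge\int\big(\hat f(v)-\hat f(u)\big)\ge-\int_{\xi_-}^{\xi_+}\hat f(u)\ge c_0\int_{\xi_-}^{\xi_+}u\,(\theta-u)^+.
\end{equation}
Since $0\le u\le1$ and $t\ge1$, we have $|\partial_xu|\le C$. If $u(t)\le\theta/2$ somewhere in $[\xi_-,\xi_+]$, then $u(t)$ passes from $\theta$ to $\theta/2$ within this interval. The right-hand side of \eqref{mbound} is then at least some constant $c_2>0$. So, when $\delta'(t)<c_2$, we have $u(t)>\theta/2$ in $[\xi_-,\xi_+]$, and \eqref{mbound} gives $m\le2\delta'/(c_0\theta)$. Together with \eqref{Dbound}, this proves \eqref{upper}.

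\emph{Step 4: conclusion.} By the mean value theorem, there is $t_0\in[1,t_\alpha-1]$ such that
\[
\delta'(t_0)\le\frac{\delta(t_\alpha-1)}{t_\alpha-2}\le\frac{C_1}{t_\alpha-2}.
\]
If $t_\alpha-2>C_1/c_2$, then \eqref{upper} applies at $t_0$. By \eqref{lower} and the monotonicity of $H$,
\[
2c_1\,\delta(t_\alpha-1)\le H(t_\alpha-1)\le H(t_0)\le\frac{C_2\,\delta(t_\alpha-1)}{t_\alpha-2}.
\]
Since $\delta(t_\alpha-1)>0$, we conclude that
\[
t_\alpha\le2+\max\Big(\frac{C_1}{c_2},\frac{C_2}{2c_1}\Big).
\]
As $t_\alpha\to+\infty$ when $\alpha\to\theta$, no such datum $u_0$ exists for $\alpha$ close to $\theta$. This proves Theorem~\ref{thm:low}.
\end{proof}

\end{document}
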